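\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Loewner PDE without univalent solutions]
{Loewner PDE without univalent solutions in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32H02; Secondary 30C80, 32H50, 46B26, 46G20}

\begin{abstract}
We construct a nonseparable reflexive complex Banach space $X$ and a family of quadratic, time independent Herglotz vector fields $h(z)=Az+\cdots$ on its unit ball, with $m(A)>0$, for which the Loewner PDE has a biholomorphic solution if and only if $k_+(A)<2m(A)$. If $k_+(A)>2m(A)$, it has no locally univalent solution at all. Thus the spectral condition in the existence theorem of Graham, Hamada, Kohr and Kohr, which can be dropped in $\C^n$, is sharp in infinite dimensions. We also obtain a quadratic automorphism of $X\oplus X$ with a hyperbolic fixed point whose stable manifold is not biholomorphic to a domain in any Banach space, and we show that the Anders\'en--Lempert theorem fails on $X$. The main tool is an inequality of Bieberbach type which holds for all locally univalent mappings on the unit ball of $X$.
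\end{abstract}

\keywords{Herglotz vector field, Loewner PDE, reflexive complex Banach space, resonance, stable manifold}

\maketitle

\section{Introduction}

The space $\C^n$, $n\geq 2$, has a very large group of automorphisms. By the theorem of Anders\'en and Lempert \cite{AL}, every biholomorphic mapping of the ball onto a Runge domain is a limit of automorphisms. Automorphisms are also used to prove that attracting basins and stable manifolds are biholomorphic to Euclidean spaces (see \cite{RR}, \cite{BV}). One might expect an infinite dimensional space to leave still more room for such constructions. We shall see that this is not always so, and that the existence theory for the Loewner PDE is affected.

Let $h$ be a Herglotz vector field on the unit ball $\B$ of a complex Banach space $X$. The Loewner PDE
\begin{equation}\label{PDE}
\frac{\partial f}{\partial t}(z,t)=Df(z,t)h(z,t),\quad z\in\B,\quad \mbox{a.e. } t\geq 0,
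\end{equation}
originates in Loewner's work \cite{Lo} on the unit disc. For the ball of $\C^n$, see Pfaltzgraff \cite{Pf}, Graham, Hamada and Kohr \cite{GHK}, and Duren, Graham, Hamada and Kohr \cite{DGHK}. The study of \eqref{PDE} in Banach spaces was begun by Poreda \cite{Po} and continued in \cite{GHKK13}, \cite{HK} and \cite{GHKK}. The basic problem is to find a solution for which all the mappings $f(\cdot,t):\B\to X$ are biholomorphic. Graham, Hamada, Kohr and Kohr proved the following result \cite[Proposition 4.5 and Theorem 5.4]{GHKK}. The notation is recalled in Section \ref{prelim}.

\begin{theorem}\label{known}
Let $X$ be reflexive and let $h$ be a Herglotz vector field on $\B$ with $Dh(0,t)=A$ for $t\geq0$. Suppose that $m(A)>0$ and $k_+(A)<2m(A)$. Let $v(z,s,t)$ solve $\partial v/\partial t=-h(v,t)$, $v(z,s,s)=z$. Then the limit $f(z,s)=\lim_{t\to\infty}e^{tA}v(z,s,t)$ exists, each $f(\cdot,s)$ is biholomorphic, and $f(z,s)=f(v(z,s,t),t)$ for $t\geq s\geq0$. If $X$ is also separable, then $f$ solves \eqref{PDE}.
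\end{theorem}

The condition $k_+(A)<2m(A)$ rules out resonances. In $\C^n$ it is not needed for existence. Arosio \cite{Ar} and Voda \cite{Vo} solved the equation in the presence of resonances. Arosio, Bracci and Wold \cite{ABW} then used Anders\'en--Lempert theory to obtain a univalent solution for every Herglotz vector field on a complete hyperbolic starlike domain; see Gorai and Paul \cite{GP} for a recent extension. This leads to the following question.

\begin{question}\label{Q}
Let $X$ be a reflexive complex Banach space and let $h(z,t)=Az+\cdots$ be a Herglotz vector field on $\B$ with $m(A)>0$. Does \eqref{PDE} have a biholomorphic solution?
\end{question}

In this paper we show that the answer is negative, and that the threshold in Theorem \ref{known} is exact. We construct a reflexive complex Banach space $X$, an operator $S\in L(X)$ and a bounded bilinear mapping $Q:X\times X\to X$ with the following property. For each $\alpha>0$,
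\[
h(z)=Az+\frac{\alpha}{4}Q(z,z),\qquad A=(1+\alpha)I+S,
\]
is a Herglotz vector field with $m(A)=\alpha$ and $k_+(A)=\alpha+2$, and \emph{the Loewner PDE for $h$ has a biholomorphic solution if and only if $k_+(A)<2m(A)$} (Theorem \ref{main}). For $k_+(A)>2m(A)$ there is not even a locally univalent solution. No normalization, boundedness or condition on the range is imposed on the solutions. The same space gives a stable manifold which is not biholomorphic to a domain in any Banach space (Theorem \ref{stable}), and a counterexample to the Anders\'en--Lempert theorem (Theorem \ref{noAL}). The construction needs no additional set theoretic axioms. The space $X$ is not separable, and we do not decide Question \ref{Q} for separable spaces.

The proof has two independent parts. In Section \ref{free} we consider holomorphic mappings which commute with all morphisms between Hilbert spaces carrying an operator and a product. We show that, when locally univalent, they satisfy a second coefficient estimate like that of the class of univalent functions on the disc (Theorem \ref{natural}). In Section \ref{space} we construct $X$ so that every holomorphic mapping on a ball of $X$ is of this kind on suitable subspaces (Theorem \ref{realization}). The estimate forces the quadratic term of a solution near one point of the spectrum. Analytic continuation carries the resulting identity to a resonance, where it cannot hold.

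Several ideas come from other subjects. The elimination procedure in Theorem \ref{bieberbach} is a Hilbert space analogue of the reduction of generators in free algebras (Kurosh \cite{Ku}, Cohn \cite{Co}). Testing injectivity on a triangular extension is a familiar device in free analysis (see \cite{HKM}). Colourings of pairs were used to construct Banach spaces with few linear operators by Shelah and Stepr\=ans \cite{SS} and, in the reflexive case, by Wark \cite{Wa}. We obtain reflexivity by the interpolation method of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}.

\section{Preliminaries}\label{prelim}

Let $X$ be a complex Banach space. We write $\B_\rho$ for the open ball of radius $\rho$ about $0$, with $\B=\B_1$ and $\B_\infty=X$, and $\D$ for the unit disc. A holomorphic mapping on $\B_\rho$ is the pointwise sum of its Taylor series at $0$, whose terms are continuous homogeneous polynomials (see \cite{Mu}). It is \emph{univalent} if it is injective, and \emph{locally univalent} if it is injective near each point. It is \emph{biholomorphic} if it is univalent, with open image and holomorphic inverse.

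For $z\neq0$, the symbol $\ell_z$ stands for any functional of norm one with $\ell_z(z)=\|z\|$. For $A\in L(X)$ put
\[
m(A)=\inf\{\Re\,\ell_z(Az):\|z\|=1\},\qquad
k_+(A)=\max\{\Re\lambda:\lambda\in\sigma(A)\}.
\]
The class $\mathcal N(\B)$ consists of the holomorphic $h:\B\to X$ with $h(0)=0$ and $\Re\,\ell_z(h(z))>0$ for all $z\ne0$ and all $\ell_z$. A Herglotz vector field is a mapping $h(z,t)$, strongly measurable in $t$, with $h(\cdot,t)\in\mathcal N(\B)$ for a.e.\ $t$. Our vector fields will not depend on $t$. If $X$ is reflexive, $h\in\mathcal N(\B)$ and $m(Dh(0))>0$, then the flow $v_t$, $t\geq0$, of $-h$ is a semigroup of holomorphic self-mappings of $\B$ fixing $0$ \cite[Proposition 4.4]{GHKK}.

\begin{definition}
A \emph{solution} of \eqref{PDE} is a mapping $f:\B\times[0,\infty)\to X$ such that each $f_t=f(\cdot,t)$ is holomorphic and, for each $z\in\B$, the mapping $f(z,\cdot)$ is locally absolutely continuous and satisfies \eqref{PDE} almost everywhere. It is biholomorphic, or locally univalent, if every $f_t$ is so.
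\end{definition}

This includes the standard solutions of \cite{GHKK}. For bounded time independent fields, subordination holds without any bound on the solution.

\begin{lemma}\label{subord}
Let $X$ be reflexive and let $h\in\mathcal N(\B)$ be bounded, with $m(Dh(0))>0$. Then every solution of \eqref{PDE} satisfies $f_s=f_t\circ v_{t-s}$ for $t\geq s\geq0$.
\end{lemma}

\begin{proof}
Fix $t_0>0$. The relatively closed sets $\{z\in\B:\sup_{t\leq t_0}\|f_t(z)\|\leq M\}$, $M\in\mathbb N$, cover $\B$. By Baire's theorem, $f$ is bounded on $U\times[0,t_0]$ for some open ball $U\subset\B$. After shrinking $U$, the Cauchy estimates show that $Df$ is bounded there too. By \eqref{PDE}, $f(z,\cdot)$ is then Lipschitz on $[0,t_0]$, uniformly for $z\in U$. Shrink $U$ again and apply the Cauchy estimates to $f_t$ and to $f_t-f_s$. It follows that $Df$ is continuous on $U\times[0,t_0]$. Integrating \eqref{PDE}, we see that $f$ is of class $C^1$ on this set and satisfies \eqref{PDE} at every point of it.

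There are a ball $U'\subset U$ and $\delta>0$ such that $v_\tau(U')\subset U$ for $\tau\leq\delta$. For $z\in U'$, the derivative of $t\mapsto f(v_{t-s}(z),t)$ vanishes as long as $s\leq t\leq\min\{s+\delta,t_0\}$. For such $t$ we get $f_s=f_t\circ v_{t-s}$ on $U'$, hence on $\B$. The semigroup property gives the general case.
\end{proof}

We need some facts on Hardy spaces (see \cite{Du}). If $u\in H^2(\D)$, then
\begin{equation}\label{eval}
|u(x)|\leq(1-|x|^2)^{-1/2}\|u\|,\quad x\in\D.
\end{equation}
The polynomial multiples of $u$ are dense in $H^2(\D)$ if and only if $u$ is outer, and outer functions have no zeros in $\D$. Let $W$ be a separable Hilbert space and let $0\neq y\in H^2(\D;W)$. Then there is an outer function $O\in H^2(\D)$ with $|O|=\|y(\cdot)\|$ a.e.\ on $\partial\D$, and $\|y(x)\|\leq|O(x)|$ on $\D$.

Finally, we fix the cardinals
\[
\mathfrak c=2^{\aleph_0},\qquad \mu=\mathfrak c^{++},\qquad\kappa=\mu^+.
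\]
Both $\mu$ and $\kappa$ are regular. Let $[\kappa]^2$ be the set of two element subsets of $\kappa$. Shelah \cite[Section 4]{Sh} proved the principle $\mathrm{Pr}_1(\lambda^{++},\lambda^{++},\lambda^{++},\lambda)$ for every regular cardinal $\lambda$. With $\lambda=\mathfrak c^+$, it contains the following statement.

\begin{theorem}\label{shelah}
There is $d:[\kappa]^2\to\kappa$ with the following property. For every $\gamma<\kappa$ and every family of $\kappa$ pairwise disjoint finite subsets of $\kappa$, there are distinct members $a,b$ of the family such that $d\{\xi,\zeta\}=\gamma$ for all $\xi\in a$ and $\zeta\in b$.
\end{theorem}

Given $c:[\kappa]^2\to\Theta$ and $\theta\in\Theta$, a set $C\subset\kappa$ is \emph{$\theta$-homogeneous} if $c$ equals $\theta$ on all pairs from $C$. The next lemma is obtained from Theorem \ref{shelah} by a standard coding.

\begin{lemma}\label{colour}
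Let $\Theta$ be a nonempty set with $|\Theta|\leq\mu$. There is $c:[\kappa]^2\to\Theta$ with the following property. If $\xi_i,\zeta_i$ $(i<\kappa)$ are distinct elements of $\kappa$, $\theta,\theta'\in\Theta$ and $N\in\mathbb N$, then there is a set $C$ of $N$ indices such that $\{\xi_i:i\in C\}$ is $\theta$-homogeneous and $\{\zeta_i:i\in C\}$ is $\theta'$-homogeneous.

In particular, every subset of $\kappa$ of cardinality $\kappa$ contains $\theta$-homogeneous sets of every finite size, for every $\theta$.
\end{lemma}

\begin{proof}
Composing with a surjection, we may let $d$ take its values in $\mu\times\Theta\times\Theta$. Choose distinct $r_\xi\in\{0,1\}^\mu$ for $\xi<\kappa$. If $\xi<\zeta$ and $d\{\xi,\zeta\}=(\nu,\theta_0,\theta_1)$, put $c\{\xi,\zeta\}=\theta_{r_\xi(\nu)}$.

Passing to $\kappa$ of the indices, we may assume that there are $\nu<\mu$ and $s\in\{0,1\}$ with $r_{\xi_i}(\nu)=s$ and $r_{\zeta_i}(\nu)=1-s$ for all $i$. Let $\gamma=(\nu,\theta_0,\theta_1)$, where $\theta_s=\theta$ and $\theta_{1-s}=\theta'$. Call a set $C$ of indices good if $d=\gamma$ between $\{\xi_i,\zeta_i\}$ and $\{\xi_{i'},\zeta_{i'}\}$ for all distinct $i,i'\in C$. Good sets have the required homogeneity, and singletons are good. Suppose that there are $\kappa$ disjoint good sets of size $2^p$. Split them into $\kappa$ families of size $\kappa$ and apply Theorem \ref{shelah} to each family. This gives $\kappa$ disjoint good sets of size $2^{p+1}$, and the lemma follows by induction.
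\end{proof}

\section{A coefficient estimate for natural families of holomorphic mappings on Hilbert spaces}\label{free}

In this section we work with Hilbert spaces which carry one operator and one product. The product is not assumed to be associative or commutative.

\begin{definition}
An \emph{$S$-algebra} is a separable infinite dimensional complex Hilbert space $E$ with an operator $S\in L(E)$ and a bilinear mapping $Q:E\times E\to E$ such that
\[
\|S\|\leq1,\qquad\|Q(g,g')\|\leq2\|g\|\,\|g'\|.
\]
A \emph{morphism} $\phi:E\to E'$ is a linear mapping with $\|\phi\|\leq1$, $\phi S=S\phi$ and $\phi Q(g,g')=Q(\phi g,\phi g')$. A \emph{subalgebra} is a closed subspace $G$ with $SG\subset G$ and $Q(G,G)\subset G$. An element \emph{generates} $E$ if it lies in no proper subalgebra.
\end{definition}

The basic example is as follows. A \emph{tree} is either a single vertex, or an ordered pair $(T,T')$ of trees whose roots are joined to a new root. For a tree $T$, let $\F_T$ be the Hardy space $H^2$ of the polydisc with one variable for each vertex of $T$. The variable at the root is always called $x$. Let
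\[
\F=\bigoplus_T\F_T
\]
be the Hilbert space direct sum, and let $S$ be multiplication by $x$. Since $\F_{(T,T')}=H^2(\D;\F_T\otimes\F_{T'})$, where $\otimes$ is the Hilbert tensor product, we have
\begin{equation}\label{selfsim}
\F=H^2(\D)\oplus H^2(\D;\F\otimes\F).
\end{equation}
Define $Q(g,g')$ to be the constant function $g\otimes g'$ in the second summand. Then $\|Q(g,g')\|=\|g\|\,\|g'\|$, so $\F$ is an $S$-algebra. Let $e$ be the constant function $1$ in the first summand. Every monomial in every $\F_T$ is obtained from $e$ by applying $S$ and $Q$. Hence $e$ generates $\F$.

Let $\F_k$ be the sum of the spaces $\F_T$ over the trees with $k$ leaves. Thus $\F_1=H^2(\D)$ and $\F_2=H^2(\D^3)$. We write the elements of $\F_2$ as $b(x;x_1,x_2)$, where $x_1,x_2$ are the variables at the leaves.

The following estimate is the analytic core of the paper.

\begin{theorem}\label{bieberbach}
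Suppose that $y$ generates $\F$. Let $u\in\F_1$ and $b\in\F_2$ be the components of $y$. Then $u$ is outer, and
\[
|b(x;x_1,x_2)|\leq12\,|u(x)|,\qquad |x|,|x_1|,|x_2|\leq1/9.
\]
\end{theorem}

\begin{proof}
Write $y=u+\eta$ according to \eqref{selfsim}. For $x\in\D$, let $\Lambda_xg$ be the value at $x$ of the $\F_1$-component of $g\in\F$. Then
\[
b(x;x_1,x_2)=(\Lambda_{x_1}\otimes\Lambda_{x_2})\,\eta(x).
\]
Put $G_0=\{0\}$, and let $G_{n+1}$ be the closure of
\begin{equation}\label{Gn}
\{p(S)y+g:\ p\mbox{ a polynomial},\ g\in H^2(\D;G_n\otimes G_n)\}.
\end{equation}
These subspaces increase, they are invariant under $S$, and $Q(G_n,G_n)\subset G_{n+1}$. The closure of their union is a subalgebra containing $y$, so it equals $\F$. Looking at the $\F_1$-components, we see that the polynomial multiples of $u$ are dense in $H^2(\D)$. Thus $u$ is outer.

Let $\Pi_n$ be the orthogonal projection of $\F\otimes\F$ onto $G_n\otimes G_n$. These projections increase strongly to $I$. Put
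\[
\eta_n(x)=(I-\Pi_n)\eta(x),\qquad y_n=u+\eta_n.
\]
Let $O_n$ be an outer function with $|O_n|=\|y_n(\cdot)\|$ on $\partial\D$, and let $\omega_n=\log|O_n/u|$. Since $u$ is outer, $\omega_n$ is the Poisson integral of $\frac12\log(1+\|\eta_n(\cdot)\|^2/|u|^2)$. These integrable functions are nonnegative and decrease to $0$ almost everywhere. Hence $\omega_n$ is a nonnegative harmonic function, and the numbers $a_n=\omega_n(0)$ decrease to $0$. Harnack's inequality gives
\begin{equation}\label{harnack}
\tfrac45a_n\leq\omega_n(x)\leq\tfrac54a_n,\qquad|x|\leq1/9.
\end{equation}

We need two estimates. The first one follows from $\|y_n(x)\|\leq|O_n(x)|$:
\begin{equation}\label{est1}
\|\eta_n(x)\|\leq|u(x)|\,e^{\omega_n(x)}.
\end{equation}
The second one is
\begin{equation}\label{est2}
|\Lambda_xg|\leq(1-|x|^2)^{-1/2}e^{-\omega_n(x)}\|g\|,\qquad g\in G_{n+1}.
\end{equation}
To prove it, we may take $g$ in the set \eqref{Gn}. Then $g=py_n+g'$ with $g'\in H^2(\D;G_n\otimes G_n)$, and the two terms are orthogonal. Therefore $\|g\|\geq\|py_n\|=\|pO_n\|$. On the other hand,
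\[
|\Lambda_xg|=|p(x)u(x)|=e^{-\omega_n(x)}|p(x)O_n(x)|,
\]
and \eqref{est2} follows from \eqref{eval}.

Fix $x,x_1,x_2$ of modulus at most $1/9$, and let $\Lambda=\Lambda_{x_1}\otimes\Lambda_{x_2}$. Then $\|\Lambda\|\leq81/80$. If $n<n'$, the vector $\eta_n(x)-\eta_{n'}(x)=\Pi_{n'}\eta_n(x)$ belongs to $G_{n'}\otimes G_{n'}$ and has norm at most $\|\eta_n(x)\|$. The norm of $\Lambda$ on $G_{n'}\otimes G_{n'}$ is the product of the norms of $\Lambda_{x_1}$ and $\Lambda_{x_2}$ on $G_{n'}$. So \eqref{harnack}, \eqref{est1} and \eqref{est2} yield
\begin{equation}\label{increment}
|\Lambda(\eta_n(x)-\eta_{n'}(x))|\leq\tfrac{81}{80}\,|u(x)|\exp\left(\tfrac54a_n-\tfrac85a_{n'-1}\right).
\end{equation}

For $k\geq1$, let $n_k$ be the least $n$ with $a_n\leq k$. This sequence is nonincreasing and eventually $0$. As $\eta_0=\eta$, we have the finite sum
\[
\eta=\eta_{n_1}+\sum_{k\geq1}(\eta_{n_{k+1}}-\eta_{n_k}).
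\]
By \eqref{harnack} and \eqref{est1}, $|\Lambda\eta_{n_1}(x)|\leq\frac{81}{80}e^{5/4}|u(x)|$. If $n_{k+1}<n_k$, then $a_{n_{k+1}}\leq k+1$ and $a_{n_k-1}>k$. The exponent in \eqref{increment} for this pair is therefore at most $\frac54-\frac7{20}k$. Consequently,
\[
|b(x;x_1,x_2)|\leq\tfrac{81}{80}\,e^{5/4}|u(x)|\sum_{k\geq0}e^{-7k/20}\leq12\,|u(x)|.\qedhere
\]
\end{proof}

There are at most $\mathfrak c$ structures of $S$-algebra on $\ell^2$. We fix a set $\E$ which contains $\F$ and contains exactly one member of each isometric isomorphism class of $S$-algebras. Thus $|\E|\leq\mathfrak c$. Every $S$-algebra will be identified with its representative in $\E$.

\begin{definition}
Let $0<r\leq\infty$. A \emph{natural family of radius $r$} is a family $F=(F_E)_{E\in\E}$ of holomorphic mappings $F_E:\{g\in E:\|g\|<r\}\to E$, with $F_E(0)=0$, such that $\phi\circ F_E=F_{E'}\circ\phi$ for every morphism $\phi:E\to E'$. Let $P_k$ be the Taylor term of degree $k$ of $F_\F$. We call $u=P_1(e)$ and $b=P_2(e)$ the \emph{coefficients} of $F$.
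\end{definition}

\begin{theorem}\label{natural}
Let $F$ be a natural family of radius $r$, with coefficients $u$ and $b$.
\begin{enumerate}
\item[(i)] We have $u\in\F_1$ and $b\in\F_2$. If $g$ is a bounded function in $\F_1$ or in $\F_2$, and $w$ is a bounded function in $\F_1$, then
\[
P_1(g)=u(x)\,g,\qquad P_2(w)=b(x;x_1,x_2)\,w(x_1)w(x_2).
\]
\item[(ii)] If every $F_E$ is locally univalent, then $u$ is outer and
\[
|b(x;x_1,x_2)|\leq\frac{12}{r}\,|u(x)|,\qquad|x|,|x_1|,|x_2|\leq1/9.
\]
In particular, $b=0$ if $r=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $T_0$ be a tree and let $g\in\F_{T_0}$ satisfy $\sup|g|\leq1$. For a tree $T$, form $T[T_0]$ by identifying each leaf of $T$ with the root of a separate copy of $T_0$. Define $\sigma_g:\F_T\to\F_{T[T_0]}$ to be multiplication by the product of the corresponding copies of $g$. This is a contraction. Distinct trees $T$ give distinct trees $T[T_0]$, so $\sigma_g$ extends to a contraction of $\F$. It commutes with $S$ and $Q$, and $\sigma_ge=g$. Each $P_k$ commutes with the morphism $\sigma_g$, and hence
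\begin{equation}\label{graft}
P_k(g)=\sigma_gP_k(e).
\end{equation}
If $g=\tau e$ with $|\tau|=1$, then $\sigma_g$ acts on $\F_n$ as multiplication by $\tau^n$. Thus \eqref{graft} shows that $P_k(e)\in\F_k$. The two formulas follow from \eqref{graft} and homogeneity.

(ii) Fix $0<\tau<r$ and put $y=F_\F(\tau e)=\sum_k\tau^kP_k(e)$. The components of $y$ in $\F_1$ and $\F_2$ are $\tau u$ and $\tau^2b$. It suffices to prove that $y$ generates $\F$, for then we can apply Theorem \ref{bieberbach} and let $\tau\to r$.

Let $G$ be a subalgebra containing $y$. Let $\Pi$ be the orthogonal projection onto $G$, and let $\Pi'=I-\Pi$. On $E=\F\oplus G^\perp$, with the norm $\|(g,w)\|^2=\frac12(\|g\|^2+\|w\|^2)$, define
\begin{align*}
S(g,w)&=(Sg,\ \Pi'Sw),\\
Q\big((g,w),(g',w')\big)&=\big(Q(g,g'),\ \Pi'[Q(w,g')+Q(\Pi g,w')]\big).
\end{align*}
Then $\|S\|\leq1$. The squared norm of the last vector is at most
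\[
\tfrac12\|g\|^2\|g'\|^2+\|w\|^2\|g'\|^2+\|g\|^2\|w'\|^2\leq4\|(g,w)\|^2\|(g',w')\|^2.
\]
So $E$ is an $S$-algebra. For $s\in\D$, put $\phi_s(g)=(g,s\,\Pi'g)$. Since $G$ is a subalgebra, we have $\Pi'S\Pi'=\Pi'S$ and
\[
\Pi'[Q(\Pi'g,g')+Q(\Pi g,\Pi'g')]=\Pi'[Q(g,g')-Q(\Pi g,\Pi g')]=\Pi'Q(g,g').
\]
Hence $\phi_s:\F\to E$ is a morphism. By naturality,
\[
F_E(\tau e,\ s\tau\,\Pi'e)=\phi_s(y)=(y,0),\qquad s\in\D.
\]
As $F_E$ is locally univalent, this forces $\Pi'e=0$. Thus $e\in G$, and so $G=\F$.
\end{proof}

\section{Holomorphic mappings on a reflexive complex Banach space defined by a colouring}\label{space}

We now assemble many copies of all the $S$-algebras into one space. Let $J=\E\times\mu$, and put $E_j=E$ for $j=(E,\nu)\in J$. A \emph{row} is an element $y=(y_j)$ of $\prod_{j\in J}E_j$. Let $\Theta$ be the set of triples $\theta=(j,j',\phi)$, where $j,j'\in J$ and $\phi:E_j\to E_{j'}$ is a morphism. For a row $y$ put
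\[
D_\theta y=\tfrac12(\phi y_j-y_{j'})\in E_{j'}.
\]
Note that $\|D_\theta y\|\leq\sup_i\|y_i\|$, and that $D_\theta y=-y_j/2$ when $\theta=(j,j,0)$. The sets $J$ and $\Theta$, and the set of finitely supported rows, all have cardinality $\mu$. Fix a colouring $c:[\kappa]^2\to\Theta$ as in Lemma \ref{colour}.

We consider families $z=(z_\xi)_{\xi<\kappa}$ of rows, with entries $z_{\xi,j}\in E_j$. Let $\|z\|_\infty$ and $\|z\|_2$ be the supremum norm and the $\ell^2$ norm of $(\|z_{\xi,j}\|)_{\xi,j}$. Define
\[
\|z\|_0=\max\Big\{\|z\|_\infty,\ \sup_{\theta,C}\Big(\sum_{\xi\in C}\|D_\theta z_\xi\|^2\Big)^{1/2}\Big\},
\]
where $\theta\in\Theta$ and $C$ runs over the finite $\theta$-homogeneous sets. Then $\|z\|_\infty\leq\|z\|_0\leq\|z\|_2$. Let $X_0$ be the Banach space of all $z$ with $\|z\|_0<\infty$, and let $H\subset X_0$ be the Hilbert space of all $z$ with $\|z\|_2<\infty$. For $n\geq0$ put
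\[
K_n(z)=\inf\{\|p\|_0+2^{-n}\|q\|_2:\ z=p+q,\ p\in X_0,\ q\in H\}.
\]
These norms on $X_0$ decrease with $n$, and $2^{-n}\|z\|_0\leq K_n(z)\leq\|z\|_0$. For the rest of the paper,
\[
X=\Big\{z\in X_0:\ \|z\|=\Big(\sum_{n\geq0}K_n(z)^2\Big)^{1/2}<\infty\Big\}.
\]
We have $\|z\|_0\leq\|z\|\leq2\|z\|_2$. In particular, placing $g\in E_j$ at the position $(\xi,j)$ defines a linear mapping $\iota_{\xi,j}:E_j\to X$ with $\|g\|\leq\|\iota_{\xi,j}g\|\leq2\|g\|$. We call it a \emph{coordinate embedding} of $E_j$. Define $Sz$ and $Q(z,w)$ entry by entry. Coordinate embeddings then commute with $S$ and $Q$.

\begin{proposition}\label{X}
$X$ is a reflexive complex Banach space, and
\[
\|Sz\|\leq\|z\|,\qquad\|Q(z,w)\|\leq4\|z\|\,\|w\|,\qquad z,w\in X.
\]
\end{proposition}

\begin{proof}
The space $X$ is the diagonal of the $\ell^2$-sum of the spaces $(X_0,K_n)$, so it is complete. We follow \cite{DFJP}. The closed unit ball $B$ of $X$ is convex and closed in $X_0$. If $z\in B$, then $(n+1)K_n(z)^2\leq1$. With $\delta_n=2(n+1)^{-1/2}$, this gives
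\[
B\subset\delta_nB_{X_0}+2^n\delta_nB_H,
\]
where $B_{X_0}$ and $B_H$ are the closed unit balls. Since $B_H$ is weakly compact, the weak$^*$ closure of $B$ in $X_0^{**}$ lies within distance $\delta_n$ of $X_0$ for every $n$. So $B$ is weakly compact in $X_0$. Every functional on $X$ extends to the $\ell^2$-sum, and is therefore a norm limit of restrictions of elements of $X_0^*$. Hence the weak topologies of $X$ and $X_0$ agree on $B$, and $X$ is reflexive.

As $D_\theta S=SD_\theta$, the operator $S$ is a contraction of $X_0$ and of $H$, and therefore of $X$. For $\theta=(j,j',\phi)$ we have
\[
D_\theta\big(Q(z,w)_\xi\big)=Q(D_\theta z_\xi,\phi w_{\xi,j})+Q(z_{\xi,j'},D_\theta w_\xi).
\]
This gives $\|Q(z,w)\|_0\leq4\|z\|_0\|w\|_0$. Also $\|Q(z,w)\|_2\leq2\|z\|_2\|w\|_0$. Thus $K_n(Q(z,w))\leq4K_n(z)\|w\|_0$ for all $n$, and the last assertion follows.
\end{proof}

Call a sequence $z_1,\dots,z_N$ in $H$ \emph{$a$-flat} if
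\[
\Big\|\sum_i\varepsilon_iz_i\Big\|_0\leq a,\qquad\Big\|\sum_i\varepsilon_iz_i\Big\|_2\leq a\sqrt N
\qquad\mbox{whenever }|\varepsilon_1|=\dots=|\varepsilon_N|=1.
\]
For a finitely supported row $y$, let $y^\xi\in X$ have $y$ as its row of index $\xi$, all other rows being zero. We shall use two kinds of flat sequences.
\begin{enumerate}
\item[(F1)] Let $\{\xi_1,\dots,\xi_N\}$ be a $\theta$-homogeneous set with $N$ elements, and let $D_\theta y=0$. Then $y^{\xi_1},\dots,y^{\xi_N}$ is $\|y\|_2$-flat. Indeed, the $\theta$-homogeneous sets contribute nothing to the norm $\|\cdot\|_0$ of the sum, and a $\theta'$-homogeneous set with $\theta'\neq\theta$ contains at most one of the $\xi_i$.
\item[(F2)] Let $j_1,\dots,j_N$ be distinct indices with $E_{j_i}=E$, and let $g\in E$. Then $\iota_{\xi,j_1}g,\dots,\iota_{\xi,j_N}g$ is $\|g\|$-flat, since $\|\cdot\|_0=\|\cdot\|_\infty$ on a single row.
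\end{enumerate}

\begin{lemma}\label{test}
Let $P:X\to X$ be a continuous homogeneous polynomial of degree $k\geq1$, and let $a,\delta>0$. If $N$ is large enough, then every $a$-flat sequence $z_1,\dots,z_N$ has the following properties.
\begin{enumerate}
\item[(i)] $\min_i\|P(z_i)_{\zeta,j}\|<\delta$ for every position $(\zeta,j)$.
\item[(ii)] $\min_i\|D_\theta P(z_i)_{\zeta_i}\|<\delta$ for every $\theta$ and every $\theta$-homogeneous set $\{\zeta_1,\dots,\zeta_N\}$ with $N$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varepsilon$ in the $N$-torus, put $z_\varepsilon=\sum_i\varepsilon_iz_i$. Then
\[
\|z_\varepsilon\|^2\leq a^2\sum_{n\geq0}\min\{1,4^{-n}N\}\leq a^2(3+\log N).
\]
Hence $\|P(z_\varepsilon)\|_0^2\leq M_N$, where $M_N=\|P\|^2a^{2k}(3+\log N)^k$. With respect to normalized Haar measure,
\[
P(z_i)=\int\bar\varepsilon_i^{\,k}\,P(z_\varepsilon)\,d\varepsilon.
\]
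Bessel's inequality for functions with values in $E_j$ gives $\sum_i\|P(z_i)_{\zeta,j}\|^2\leq M_N$. In the situation of (ii), the Cauchy--Schwarz inequality gives
\[
\sum_i\|D_\theta P(z_i)_{\zeta_i}\|^2\leq\int\sum_i\|D_\theta P(z_\varepsilon)_{\zeta_i}\|^2\,d\varepsilon\leq M_N.
\]
It remains to note that $M_N<N\delta^2$ for large $N$.
\end{proof}

We can now show that any countable collection of holomorphic mappings on a ball of $X$ restricts to natural families.

\begin{theorem}\label{realization}
Let $0<\rho\leq\infty$, and let $f_n:\B_\rho\to X$, $n\geq0$, be holomorphic with $f_n(0)=0$. Then there are coordinate embeddings $\iota_E:E\to X$, $E\in\E$, and natural families $F_n$ of radius $\rho/2$ such that
\[
f_n\circ\iota_E=\iota_E\circ F_{n,E},\qquad n\geq0,\quad E\in\E.
\]
If $f_n$ is locally univalent, then so is every $F_{n,E}$.
\end{theorem}

\begin{proof}
In the first two steps, $P$ is a Taylor term of some $f_n$, and $y$ is a finitely supported row.

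\emph{Step 1. If $D_\theta y=0$, then $D_\theta P(y^\xi)_\xi=0$ for all but at most $\mu$ indices $\xi$.}
Otherwise, there is $\delta>0$ such that $\|D_\theta P(y^\xi)_\xi\|\geq\delta$ for $\kappa$ indices $\xi$. By Lemma \ref{colour}, these include arbitrarily large finite $\theta$-homogeneous sets. This contradicts (F1) and Lemma \ref{test} (ii).

\emph{Step 2. For all but at most $\mu$ indices $\xi$, the vector $P(y^\xi)$ vanishes outside the row $\xi$.}
Suppose not. Since $|J|<\kappa$ and $\kappa$ is regular, there are $j\in J$, $\delta>0$, a set $Z$ of cardinality $\kappa$, and indices $\zeta(\xi)\neq\xi$ such that
\[
\|P(y^\xi)_{\zeta(\xi),j}\|\geq\delta,\qquad\xi\in Z.
\]
Choose $j_0$ with $y_{j_0}=0$, and put $\theta=(j_0,j_0,0)$ and $\theta'=(j,j,0)$. Then $D_\theta y=0$.

If $\zeta$ is constant on a subset of $Z$ of cardinality $\kappa$, we take large $\theta$-homogeneous sets in that subset and contradict (F1) and Lemma \ref{test} (i). Otherwise, all the fibres of $\zeta$ have cardinality less than $\kappa$. By regularity, a maximal disjoint family of pairs $\{\xi,\zeta(\xi)\}$, $\xi\in Z$, then has cardinality $\kappa$. For each $N$, Lemma \ref{colour} gives $N$ of these pairs whose entries $\xi$ form a $\theta$-homogeneous set and whose entries $\zeta(\xi)$ form a $\theta'$-homogeneous set. Since $\|D_{\theta'}P(y^\xi)_{\zeta(\xi)}\|\geq\delta/2$, this contradicts (F1) and Lemma \ref{test} (ii).

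\emph{Step 3. Choice of the embeddings.}
There are only $\mu$ triples $(P,y,\theta)$. We may therefore fix $\xi<\kappa$ for which the conclusions of Steps 1 and 2 hold for all of them. Write $\iota_j=\iota_{\xi,j}$. For $g\in E_j$, Step 2 shows that $P(\iota_jg)$ is supported in the row $\xi$. Step 1, with $\theta=(j',j',0)$, shows that its entries at all $j'\neq j$ vanish. Summing the Taylor series, we obtain holomorphic mappings $F_{n,j}$ from the ball of radius $\rho/2$ in $E_j$ into $E_j$, with $f_n\circ\iota_j=\iota_j\circ F_{n,j}$.

For each $E\in\E$, there are at most $\mathfrak c$ sequences of continuous mappings from this ball into $E$. Hence there is a set $J_E\subset\{E\}\times\mu$ of cardinality $\mu$ on which the sequence $(F_{n,j})_{n\geq0}$ does not depend on $j$. Denote it by $(F_{n,E})_{n\geq0}$, and put $\iota_E=\iota_j$ for some $j\in J_E$. The assertion on local univalence is clear.

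\emph{Step 4. Naturality.}
Let $\phi:E\to E'$ be a morphism, let $g\in E$, and let $P$ be the Taylor term of degree $k$ of $f_n$. For distinct $j\in J_E$ and $j'\in J_{E'}$, put $z=\iota_jg+\iota_{j'}\phi g$. Step 1, with $\theta=(j,j',\phi)$, gives
\begin{equation}\label{link}
\phi\big(P(z)_{\xi,j}\big)=P(z)_{\xi,j'}.
\end{equation}
We claim that $j$ and $j'$ can be chosen so that
\begin{equation}\label{separate}
P(z)_{\xi,j}=P(\iota_jg)_{\xi,j},\qquad P(z)_{\xi,j'}=P(\iota_{j'}\phi g)_{\xi,j'}.
\end{equation}
For fixed $j$, the mapping $w\mapsto P(\iota_jg+w)-P(\iota_jg)$ is a finite sum of continuous homogeneous polynomials of positive degrees. By (F2) and Lemma \ref{test} (i), the first equality in \eqref{separate} fails for at most countably many $j'$. In the same way, for fixed $j'$, the second equality fails for at most countably many $j$. Take $J'\subset J_E$ of cardinality $\aleph_1$. Since $\mu>\aleph_1$, there is $j'\in J_{E'}\setminus J'$ for which the first equality holds for all $j\in J'$. We then choose $j\in J'$ for which the second one holds. This proves the claim.

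The right hand sides in \eqref{separate} are the Taylor terms of degree $k$ of $F_{n,E}$ and $F_{n,E'}$, evaluated at $g$ and at $\phi g$. So \eqref{link} says that $\phi$ intertwines these terms. Summing over $k$, we get $\phi\circ F_{n,E}=F_{n,E'}\circ\phi$.
\end{proof}

\section{Non-existence of solutions to the Loewner PDE on a reflexive complex Banach space}\label{nonexistence}

Throughout this section, $X$, $S$ and $Q$ are those of Section \ref{space}. We first show that local univalence alone forces the usual homological equation for the quadratic term.

\begin{proposition}\label{homological}
Let $0<\rho<\infty$ and let $\psi:\B_\rho\to\B_\rho$ be holomorphic. Suppose that there are bounded functions $l\in\F_1$ and $\beta\in\F_2$, with $0<|l(0)|<1$, such that
\begin{equation}\label{jet}
\psi(\tau\,\iota e)=\iota(\tau l+\tau^2\beta)+O(\tau^3),\qquad\tau\to0,
\end{equation}
for every coordinate embedding $\iota$ of $\F$. Let $f_n:\B_\rho\to X$ be locally univalent holomorphic mappings with $f_n(0)=0$ and $f_n=f_{n+1}\circ\psi$ for $n\geq0$. Let $u_n,b_n$ be the coefficients of the natural families $F_n$ given by Theorem $\ref{realization}$. Then $u_0$ has no zeros in $\D$, and
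\begin{equation}\label{homeq}
\big(l(x)-l(x_1)l(x_2)\big)\,b_0(x;x_1,x_2)=u_0(x)\,\beta(x;x_1,x_2)\quad\mbox{on }\D^3.
\end{equation}
\end{proposition}

\begin{proof}
By Theorem \ref{natural} (ii), each $u_n$ is outer, and the functions $c_n=b_n/u_n(x)$ satisfy $|c_n|\leq24/\rho$ for $|x|,|x_1|,|x_2|\leq1/9$. Evaluate $f_n=f_{n+1}\circ\psi$ at $\tau\,\iota_\F e$, and compare the coefficients of $\tau$ and $\tau^2$. By \eqref{jet} and Theorem \ref{natural} (i),
\[
u_n=u_{n+1}\,l,\qquad b_n=u_{n+1}(x)\,\beta+l(x_1)l(x_2)\,b_{n+1}.
\]
Therefore $c_n=\beta/l(x)+q\,c_{n+1}$, where $q=l(x_1)l(x_2)/l(x)$. Near the origin of $\D^3$ we have $|q|<1$, and the sequence $(c_n)$ is bounded. Iterating, we find that $(1-q)c_0=\beta/l(x)$ there. This is \eqref{homeq} near the origin, and the identity theorem extends it to $\D^3$.
\end{proof}

The following theorem is our main result. It answers Question \ref{Q}.

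\begin{theorem}\label{main}
Let $\B$ be the unit ball of the reflexive complex Banach space $X$. For $\alpha>0$, let
\[
A=(1+\alpha)I+S,\qquad h(z)=Az+\frac\alpha4Q(z,z).
\]
Then $h\in\mathcal N(\B)$, $m(A)=\alpha$ and $k_+(A)=\alpha+2$. Moreover, the following statements hold for the Loewner PDE \eqref{PDE} with $h(z,t)=h(z)$.
\begin{enumerate}
\item[(i)] If $k_+(A)<2m(A)$, there is a biholomorphic solution.
\item[(ii)] If $k_+(A)=2m(A)$, there is no locally univalent solution for which $Df(0,0)$ is invertible.
\item[(iii)] If $k_+(A)>2m(A)$, there is no locally univalent solution.
\end{enumerate}
In particular, a biholomorphic solution exists if and only if $k_+(A)<2m(A)$.
\end{theorem}

\begin{proof}
By Proposition \ref{X}, $\Re\,\ell_z(h(z))\geq\alpha\|z\|(1-\|z\|)$, so $h\in\mathcal N(\B)$. The numbers $1$ and $-1$ are approximate eigenvalues of the shift on $H^2(\D)$, and hence of $S$ on $X$. Together with $\|S\|\leq1$, this gives $m(A)=\alpha$ and $k_+(A)=\alpha+2$. Thus the three cases are $\alpha>2$, $\alpha=2$ and $\alpha<2$.

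(i) Here $v(z,s,t)=v_{t-s}(z)$. The mapping in Theorem \ref{known} therefore has the form $f(z,s)=e^{sA}f(z,0)$, and it is smooth in $(z,s)$. Differentiating $f(z,s)=f(v_{t-s}(z),t)$ with respect to $t$ at $t=s$, we obtain \eqref{PDE}.

For the other two parts, suppose that $f$ is a locally univalent solution. By Lemma \ref{subord}, $f_n=f_{n+1}\circ v_1$ for all integers $n\geq0$. After subtracting a constant, we have $f_n(0)=0$. Variation of constants gives
\[
v_1(z)=e^{-A}z-\frac\alpha4\int_0^1e^{-(1-s)A}Q(e^{-sA}z,e^{-sA}z)\,ds+O(\|z\|^3).
\]
Put $\Delta=1+\alpha+x_1+x_2-x$. Then $\psi=v_1$ satisfies \eqref{jet} with
\[
l(x)=e^{-(1+\alpha+x)},\qquad\beta=-\frac\alpha4\,l(x)\int_0^1e^{-s\Delta}\,ds.
\]
Note that $\Delta\beta=-\frac\alpha4\big(l(x)-l(x_1)l(x_2)\big)$, and that this function is not identically zero. Multiplying \eqref{homeq} by $\Delta$ and cancelling, we obtain
\begin{equation}\label{resonance}
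(1+\alpha+x_1+x_2-x)\,b_0(x;x_1,x_2)=-\frac\alpha4\,u_0(x)\quad\mbox{on }\D^3.
\end{equation}

(iii) If $\alpha<2$, the point $x=-x_1=-x_2=(1+\alpha)/3$ lies in $\D^3$. The left hand side of \eqref{resonance} vanishes at this point. This is impossible, since $u_0$ has no zeros.

(ii) Let $\alpha=2$ and let $Df(0,0)$ be invertible. Replacing $f$ by $Df(0,0)^{-1}f$ at the outset, we may assume that $u_0=1$. Let $P_2$ be the quadratic Taylor term of $F_{0,\F}$. For $-1<s<0$, put $w(x)=(1-sx)^{-1}$, so that $\|w\|^2=w(s)=(1-s^2)^{-1}$. Restriction to $x_1=x_2=s$ maps $H^2(\D^3)$ into $H^2(\D)$ with norm $(1-s^2)^{-1}$. By Theorem \ref{natural} (i),
\[
w(s)^2\,\|b_0(\cdot\,;s,s)\|\leq\frac{\|P_2(w)\|}{1-s^2}\leq\frac{\|P_2\|}{(1-s^2)^2}.
\]
Hence $\|b_0(\cdot\,;s,s)\|\leq\|P_2\|$. But \eqref{resonance} gives $b_0(x;s,s)=-\frac12(3+2s-x)^{-1}$, and so
\[
\|b_0(\cdot\,;s,s)\|^2=\frac1{4\big((3+2s)^2-1\big)}\to\infty\qquad\mbox{as }s\to-1.
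\]
This contradiction completes the proof.
\end{proof}

In finite dimensions, the stable manifold of a hyperbolic fixed point of an automorphism is biholomorphic to a Euclidean space (see \cite{RR}, \cite{BV}). This fails on $X\oplus X$ for a mapping of H\'enon type.

\begin{theorem}\label{stable}
Let $L=(2I+S)/4$ and
\[
\Phi(z,w)=\big(w,\ (L+L^{-1})w-z+Q(w,w)\big).
\]
Then $\Phi$ is a polynomial automorphism of $X\oplus X$ with a hyperbolic fixed point at $0$. Its stable manifold $W^s$ is modelled on $X$, but there is no locally univalent holomorphic mapping $W^s\to X$. In particular, $W^s$ is not biholomorphic to a domain in any complex Banach space.
\end{theorem}

\begin{proof}
The operator $L$ is invertible and $\|L\|\leq3/4$. The mapping $\Phi$ clearly has a quadratic inverse. Since $L^{-1}-L$ is invertible, the graphs of $L$ and $L^{-1}$ are complementary subspaces. On them, $D\Phi(0)$ acts as $L$ and $L^{-1}$ respectively. So $0$ is hyperbolic.

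The local stable manifold is the graph of a holomorphic mapping $\psi$ with $\psi(0)=0$ and $D\psi(0)=L$; the proof by the implicit function theorem in \cite{Ir} applies in the holomorphic category. For small $\rho$ we have $\psi(\B_\rho)\subset\B_\rho$. The manifold $W^s$ is the increasing union of the images of the parametrizations $\chi_n(z)=\Phi^{-n}(z,\psi(z))$, $z\in\B_\rho$, and $\chi_n=\chi_{n+1}\circ\psi$.

Invariance of the graph means that
\[
\psi(\psi(z))=(L+L^{-1})\psi(z)-z+Q(\psi(z),\psi(z)).
\]
Thus the quadratic term $\psi_2$ of $\psi$ satisfies $\psi_2(z)=L\psi_2(Lz)-LQ(Lz,Lz)$, which gives $\psi_2(z)=-\sum_{k\geq1}L^kQ(L^kz,L^kz)$. Hence \eqref{jet} holds with
\[
l(x)=\frac{2+x}4,\qquad\beta=-\frac{l(x)l(x_1)l(x_2)}{1-l(x)l(x_1)l(x_2)}.
\]
The function $\beta$ has no zeros in $\D^3$.

Suppose that $\Psi:W^s\to X$ is holomorphic and locally univalent. Then Proposition \ref{homological} applies to $f_n=\Psi\circ\chi_n-\Psi(0)$. At $x=-7/16$, $x_1=x_2=1/2$, the left hand side of \eqref{homeq} vanishes, while the right hand side does not. So there is no such $\Psi$. Finally, a Banach space containing a domain biholomorphic to $W^s$ would be isomorphic to $X$.
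\end{proof}

In $\C^n$, $n\geq2$, a small quadratic perturbation of the identity is a limit of automorphisms on the ball \cite{AL}. On $X$, it need not even be a limit of locally univalent entire mappings.

\begin{theorem}\label{noAL}
Let $\varepsilon\neq0$. No sequence of locally univalent holomorphic mappings $f_n:X\to X$ converges to $z+\varepsilon Q(z,z)$ uniformly on a neighbourhood of $0$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{realization}, with $\rho=\infty$, to the mappings $f_n-f_n(0)$. By Theorem \ref{natural} (ii), the quadratic Taylor term of every $f_n$ vanishes at $\iota_\F e$. If the sequence converged as stated, these values would tend to $\varepsilon\,\iota_\F Q(e,e)$, which is not zero.
\end{proof}

The proof of Theorem \ref{realization} uses the large density of $X$ in an essential way. We leave open whether Question \ref{Q} has a negative answer in some separable complex Banach space.

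\begin{thebibliography}{99}

\bibitem{AL}
Anders\'en, E., Lempert, L.:
On the group of holomorphic automorphisms of $\C^n$.
Invent. Math. 110, 371--388 (1992)

\bibitem{Ar}
Arosio, L.:
Resonances in Loewner equations.
Adv. Math. 227, 1413--1435 (2011)

\bibitem{ABW}
Arosio, L., Bracci, F., Wold, E.F.:
Solving the Loewner PDE in complete hyperbolic starlike domains of $\C^N$.
Adv. Math. 242, 209--216 (2013)

\bibitem{BV}
Bera, S., Verma, K.:
Uniform non-autonomous basins of attraction.
Invent. Math. 238 (2024)

\bibitem{Co}
Cohn, P.M.:
Free Rings and Their Relations, 2nd edn.
Academic Press, London (1985)

\bibitem{DFJP}
Davis, W.J., Figiel, T., Johnson, W.B., Pe\l czy\'nski, A.:
Factoring weakly compact operators.
J. Funct. Anal. 17, 311--327 (1974)

\bibitem{Du}
Duren, P.:
Theory of $H^p$ Spaces.
Academic Press, New York (1970)

\bibitem{DGHK}
Duren, P., Graham, I., Hamada, H., Kohr, G.:
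Solutions for the generalized Loewner differential equation in several complex variables.
Math. Ann. 347, 411--435 (2010)

\bibitem{GP}
Gorai, S., Paul, G.:
Runge embeddings, approximation of biholomorphisms on Stein manifolds, and the Loewner PDE.
arXiv:2608.22502 (2026)

\bibitem{GHK}
Graham, I., Hamada, H., Kohr, G.:
Parametric representation of univalent mappings in several complex variables.
Canad. J. Math. 54, 324--351 (2002)

\bibitem{GHKK13}
Graham, I., Hamada, H., Kohr, G., Kohr, M.:
Univalent subordination chains in reflexive complex Banach spaces.
Contemp. Math. 591, 83--111 (2013)

\bibitem{GHKK}
Graham, I., Hamada, H., Kohr, G., Kohr, M.:
Loewner PDE in infinite dimensions.
arXiv:2309.13263 (2023)

\bibitem{HK}
Hamada, H., Kohr, G.:
The Loewner PDE, inverse Loewner chains and nonlinear resolvents of the Carath\'eodory family in infinite dimensions.
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), DOI: 10.2422/2036-2145.202107-004

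\bibitem{HKM}
Helton, J.W., Klep, I., McCullough, S.:
Proper analytic free maps.
J. Funct. Anal. 260, 1476--1490 (2011)

\bibitem{Ir}
Irwin, M.C.:
On the stable manifold theorem.
Bull. London Math. Soc. 2, 196--198 (1970)

\bibitem{Ku}
Kurosh, A.G.:
Non-associative free algebras and free products of algebras.
Mat. Sbornik 20(62), 239--262 (1947)

\bibitem{Lo}
Loewner, C.:
Untersuchungen \"uber schlichte konforme Abbildungen des Einheitskreises.
Math. Ann. 89, 103--121 (1923)

\bibitem{Mu}
Mujica, J.:
Complex Analysis in Banach Spaces.
North-Holland, Amsterdam (1986)

\bibitem{Pf}
Pfaltzgraff, J.A.:
Subordination chains and univalence of holomorphic mappings in $\C^n$.
Math. Ann. 210, 55--68 (1974)

\bibitem{Po}
Poreda, T.:
On the univalent subordination chains of holomorphic mappings in Banach spaces.
Comment. Math. Prace Mat. 28, 295--304 (1989)

\bibitem{RR}
Rosay, J.-P., Rudin, W.:
Holomorphic maps from $\C^n$ to $\C^n$.
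Trans. Amer. Math. Soc. 310, 47--86 (1988)

\bibitem{Sh}
Shelah, S.:
Colouring and non-productivity of $\aleph_2$-c.c.
Ann. Pure Appl. Logic 84, 153--174 (1997)

\bibitem{SS}
Shelah, S., Stepr\=ans, J.:
A Banach space on which there are few operators.
Proc. Amer. Math. Soc. 104, 101--105 (1988)

\bibitem{Vo}
Voda, M.:
Solution of a Loewner chain equation in several complex variables.
J. Math. Anal. Appl. 375, 58--74 (2011)

\bibitem{Wa}
Wark, H.M.:
A non-separable reflexive Banach space on which there are few operators.
J. London Math. Soc. (2) 64, 675--689 (2001)

\end{thebibliography}

\end{document}
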